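\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\underline{s}}
\newcommand{\rr}{\underline{r}}
\newcommand{\Sz}{\mathcal{S}_0}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheoremstyle{named}{\topsep}{\topsep}{\itshape}{}{\bfseries}{}{\newline}%
  {\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{named}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\remark}{\par\medskip\noindent\textsc{Remark. }}

\begin{document}

\title{\Large A Short Construction of Exponential Parameter Rays}
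\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of F\"orster and
Schleicher on the existence and uniqueness of \emph{parameter rays} for the
maps $z\mapsto e^z+\kappa$. The bound on $\kappa$ on which the theorem rests
is obtained by pulling back a single vertical half-line.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Douady and Hubbard \cite{DH}, rays have been a basic tool
for describing both the dynamical planes of polynomials and the Mandelbrot
set. Exponential maps have rays as well. Schleicher and Zimmer \cite{SZ}
described their escaping points by \emph{dynamic rays}, on which a point is
specified by an external address $\s$ and a potential $t$.

The corresponding question in parameter space is how many exponential maps
have their singular value at a prescribed address and potential. Certain
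bounded addresses were treated in \cite{DGH}, and all bounded addresses in
\cite{S1}. The general answer is due to F\"orster and Schleicher \cite{F,FS}:
whenever $t$ exceeds the minimal potential of $\s$ there is exactly one such
parameter, and it traces out a curve, the \emph{parameter ray}, as $t$ varies.

The difficulty is to show that the parameter cannot run off to $\infty$ while
the potential stays bounded. In \cite{FS} this is done by estimating the first
and second derivatives of dynamic rays, following the total variation of their
arguments under pullback, and then applying estimates on the singular orbit
from \cite{RS}. We know of two other proofs. Rempe \cite[Section 5.12]{R}
uses the Squeezing Lemma of \cite{RS}, which depends on the combinatorial
structure of hyperbolic components and their wakes; compare \cite{FRS}.
Bogdanov \cite{B1,B4} uses Thurston iteration on an infinite-dimensional
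Teichm\"uller space.

In this paper we prove the full theorem (Theorem~\ref{main}) from elementary
properties of the logarithm and Rouch\'e's theorem. If $|\kappa|$ is too large
for the given potential, then the singular orbit has to leave a fixed
parabola. From the point where it first does so we draw a vertical half-line,
and we look at the \emph{last} forward image of the ray that meets this
half-line. That image cannot cross the preimages of the half-line, so it is
trapped in a horizontal strip, and this bounds $|\kappa|$. The only regularity
of rays that we use is continuity, and no result from the papers above is
assumed.

Much of the framework is borrowed. Section~\ref{sec:dyn} repeats the
construction of \cite{SZ} with convenient constants, and the counting argument
in Section~\ref{sec:par} is that of \cite{FS}. Parabolas were used to confine
orbits on rays in \cite{K,SZ}. Lemma~\ref{exit} is a variant of the estimates
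in \cite[Section 4]{RS}. Curves pulled back along the singular orbit occur in
the study of attracting dynamics \cite{S2,RS}, and \cite{FS} partitions the
plane by the preimages of the ray through the singular value. The new step is
to partition by a curve that is unrelated to the rays and whose shape is
explicit, and to apply this partition to just one well-chosen image of the ray
(Sections~\ref{sec:barrier} and~\ref{sec:last}).

\section{Dynamic Rays}\label{sec:dyn}

\subsection{Notation and Conventions}

For $\kappa\in\C$ let $f_\kappa(z):=e^z+\kappa$. The only singular value of
this map is the omitted value $\kappa$. We write
\[
z_k:=f_\kappa^{\circ(k-1)}(\kappa)\qquad(k\ge1)
\]
for the \emph{singular orbit}, and $I$ for the set of parameters with
$z_k\to\infty$. The translation $z\mapsto z+\kappa$ conjugates the map
$\exp(z+\kappa)$ used in \cite{SZ,FS} to $f_\kappa$.

Let $\Log$ and $\Arg$ be the principal branches on
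$\C':=\C\setminus(-\infty,0]$, and let
$L_j(w):=\Log(w-\kappa)+2\pi ij$ for $j\in\Z$; these are inverse branches of
$f_\kappa$. The closed disk of radius $r$ about $z$ is $\overline B_r(z)$. A
central role is played by the parabola
\[
P:=\{x+iy:\ x\ge y^2\}\;.
\]
Every $z\in P$ satisfies $\Re z\ge|z|-\frac12$, because
$x^2+y^2\le(x+\frac12)^2$ on $P$.

Put $F(t):=e^t-1$. If $0<a<b$, then $F^{\circ n}(a)\to\infty$ and
\begin{equation}\label{growth}
F^{\circ n}(b)\ge\bigl(F^{\circ n}(a)\bigr)^3\qquad\text{for all large }n\;.
\end{equation}
Indeed, the iterates $a_n,b_n$ of $a,b$ satisfy
$b_{n+1}-a_{n+1}\ge e^{a_n}(b_n-a_n)$. This gives first $b_n-a_n\to\infty$ and
then $b_n/a_n\to\infty$, and $b_n\ge3a_n$ implies $b_{n+1}\ge a_{n+1}^3$.

An \emph{external address} is a sequence $\s=(s_1,s_2,\dots)$ of integers, and
$\sigma$ is the shift. The address is \emph{exponentially bounded}, written
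$\s\in\Sz$, if for some $x>0$ we have $|s_k|\le F^{\circ(k-1)}(x)$ for all
$k$. Its \emph{minimal potential} is then
\[
t_{\s}:=\inf\bigl\{x>0:\ |s_k|/F^{\circ(k-1)}(x)\to0\bigr\}<\infty\;.
\]
Note that $t_{\sigma\s}=F(t_{\s})$. We abbreviate $h(j):=2\pi|j|+10$. By
(\ref{growth}), for every $t>t_{\s}$ there is an $N\ge0$ such that
\begin{equation}\label{N}
F^{\circ(k-1)}(t)\ge h(s_k)^2\qquad\text{for all }k>N\;.
\end{equation}

\begin{definition}[Tail Potentials]
A number $t>t_{\s}$ is a \emph{tail potential} for $\s\in\Sz$ if (\ref{N})
holds with $N=0$.
\end{definition}

All sufficiently large $t$ are tail potentials for $\s$. If $t$ is one, then
$t\ge100$, every larger number is one, and $F(t)$ is a tail potential for
$\sigma\s$.

\subsection{Ray Tails and Their Pullbacks}

\begin{lemma}[Tails of Dynamic Rays]\label{tails}
If $t$ is a tail potential for $\s$ and $|\kappa|\le2t$, then the limit
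\[
g_{\s}^\kappa(t):=\lim_{n\to\infty}
L_{s_1}\circ\dots\circ L_{s_n}\bigl(F^{\circ n}(t)+\kappa\bigr)
\]
exists and lies in $P$. It is continuous in $(\kappa,t)$ and holomorphic in
$\kappa$. It satisfies
$f_\kappa(g_{\s}^\kappa(t))=g_{\sigma\s}^\kappa(F(t))$ and
\begin{equation}\label{tailest}
|g_{\s}^\kappa(t)-t-2\pi is_1|\le2\bigl(|\kappa|+h(s_2)\bigr)e^{-t}\le1\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $T_k:=F^{\circ(k-1)}(t)\ge100$ and $D_k:=\overline B_1(T_k+2\pi is_k)$.
Since $T_{k+1}=e^{T_k}-1$, every $w\in D_{k+1}$ satisfies
$w-\kappa=e^{T_k}(1+\delta)$ with
\[
|\delta|\le\bigl(|\kappa|+h(s_{k+1})\bigr)e^{-T_k}
\le\bigl(2T_k+e^{T_k/2}\bigr)e^{-T_k}\le\tfrac12\;.
\]
Hence $|L_{s_k}(w)-T_k-2\pi is_k|=|\Log(1+\delta)|\le2|\delta|\le1$ and
$|L_{s_k}'(w)|\le\frac12$. So $L_{s_k}$ maps $D_{k+1}$ into $D_k$, contracting
distances by at least a factor $2$. Also
$L_{s_n}(T_{n+1}+\kappa)=\log T_{n+1}+2\pi is_n\in D_n$. Therefore the $n$-th
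term of the sequence and all later ones lie in
$L_{s_1}\circ\dots\circ L_{s_{n-1}}(D_n)$, a set of diameter at most
$2^{2-n}$. The convergence is thus uniform, which gives continuity and
holomorphy.

In the limit, $g_{\s}^\kappa(t)=L_{s_1}(w)$ with
$w=g_{\sigma\s}^\kappa(F(t))\in D_2$. This yields the functional equation and
(\ref{tailest}). Finally, $D_1\subset P$ because
$t-1\ge h(s_1)^2-1\ge(2\pi|s_1|+1)^2$.
\end{proof}

Now fix any $\kappa\in\C$, $\s\in\Sz$ and $t>t_{\s}$. For $k\ge1$ and
$u\ge t$, call the pair $(k,u)$ \emph{controlled} if $F^{\circ(k-1)}(u)$ is a
tail potential for $\sigma^{k-1}\s$ and $|\kappa|\le2F^{\circ(k-1)}(u)$. For
controlled pairs we set
$\gamma_k(u):=g^\kappa_{\sigma^{k-1}\s}\bigl(F^{\circ(k-1)}(u)\bigr)$. By
Lemma~\ref{tails}, they satisfy $f_\kappa(\gamma_k(u))=\gamma_{k+1}(u)$ and
\begin{equation}\label{control}
\gamma_k(u)\in P\;,\qquad
\bigl|\gamma_k(u)-F^{\circ(k-1)}(u)-2\pi is_k\bigr|\le1\;.
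\end{equation}
For each $k$, the $u$ for which $(k,u)$ is controlled form an unbounded
interval. For large $k$ this interval is all of $[t,\infty)$, by (\ref{N}).

We extend the remaining $\gamma_k$ by descending induction. If $\gamma_{k+1}$
is defined on $[t,\infty)$ and omits $\kappa$, then $\gamma_k$ has a unique
continuous extension to $[t,\infty)$ with
$f_\kappa\circ\gamma_k=\gamma_{k+1}$, namely a branch of
$\log(\gamma_{k+1}-\kappa)$.

\begin{definition}[Dynamic Rays and Legs]
If this process reaches $k=1$, we say that $g_{\s}^\kappa(t):=\gamma_1(t)$
\emph{is defined}, and we call the curves $\gamma_k:[t,\infty)\to\C$ its
\emph{legs}. Otherwise $\kappa=\gamma_k(u)$ for some $k\ge2$ and $u\ge t$, and
$g_{\s}^\kappa(t)$ is undefined. The set of parameters $\kappa$ for which
$g_{\s}^\kappa(t)$ is defined is denoted by $\D_{\s}(t)$.
\end{definition}

\remark The curves $t\mapsto g_{\s}^\kappa(t)-\kappa$ are the dynamic rays of
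$\exp(z+\kappa)$ in \cite{SZ,FS}, with the same parametrization and the same
sets $\D_{\s}(t)$. Those papers use the same limit, beyond a different
threshold, and extend it by the same pullback. The threshold does not matter:
both constructions agree for large $k$, and for each $k$ at large $u$, so they
agree everywhere by uniqueness of lifts.

\begin{lemma}[Dependence on the Parameter]\label{dep}
For $\s\in\Sz$, the set $\{(\kappa,t):t>t_{\s},\ \kappa\in\D_{\s}(t)\}$ is
open. On this set, $g_{\s}^\kappa(t)$ is continuous in $(\kappa,t)$ and
holomorphic in $\kappa$.
\end{lemma}

\begin{proof}
Let $\kappa_0\in\D_{\s}(t_0)$, and write $\gamma_k^\kappa$ to display the
parameter. We claim that for each $k$ there are a disk $\Lambda$ about
$\kappa_0$ and a $t_1\in(t_{\s},t_0)$ such that $\gamma_k^\kappa(u)$ is
defined and continuous on $\Lambda\times[t_1,\infty)$, and holomorphic in
$\kappa$. For large $k$ this follows from Lemma~\ref{tails}.

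Assume the claim for $k+1$. The function $\gamma_{k+1}^\kappa(u)-\kappa$ has
no zero on $\{\kappa_0\}\times[t_0,\infty)$. By (\ref{control}), it has none
with $\kappa\in\Lambda$ and $u$ large. By compactness, it has no zero at all
once we shrink $\Lambda$ and move $t_1$ closer to $t_0$. It then has a
continuous logarithm on the convex set $\Lambda\times[t_1,\infty)$, and this
logarithm is holomorphic in $\kappa$. The branch that equals
$\gamma_k^\kappa(u)$ for large $u$ proves the claim for $k$.
\end{proof}

\section{Existence and Uniqueness of Parameter Rays}\label{sec:par}

Throughout this section $\s\in\Sz$ is fixed. We have to count the zeros of a
holomorphic function that depends on $t$. We do so first for tail potentials
and then show that the count is independent of $t$.

\begin{definition}[Parameters of Given Address and Potential]
For $t>t_{\s}$, let $\G_{\s}(t)$ be the set of zeros of
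\[
\Phi_t:\D_{\s}(t)\to\C\;,\qquad\Phi_t(\kappa):=g_{\s}^\kappa(t)-\kappa\;.
\]
\end{definition}

If $\kappa\in\G_{\s}(t)$, then the legs start at the points of the singular
orbit: $\gamma_k(t)=z_k$. Thus (\ref{control}) gives
\begin{equation}\label{orbit}
\bigl|z_k-F^{\circ(k-1)}(t)-2\pi is_k\bigr|\le1\qquad\text{for all large }k\;,
\end{equation}
and in particular $\kappa\in I$.

\subsection{Large Potentials}

Both steps rely on the following estimate, which is proved in
Section~\ref{sec:bound}.

\begin{proposition}[An Explicit Bound on the Parameter]\label{bound}
Let $t>t_{\s}$, and let $N\ge0$ satisfy (\ref{N}). Then every
$\kappa\in\G_{\s}(t)$ satisfies
\[
|\kappa|\le\max\bigl\{100,\ t+1,\ 2h(s_1)^2,\ \dots,\ 2h(s_N)^2\bigr\}\;.
\]
\end{proposition}

An $N$ that works for one potential works for all larger ones. Hence the bound
is uniform on compact subsets of $(t_{\s},\infty)$.

\begin{corollary}[One Parameter for Each Tail Potential]\label{partails}
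If $t$ is a tail potential for $\s$, then $\Phi_t$ has exactly one zero
$\kappa$. This zero is simple, and
$|\kappa-t-2\pi is_1|\le2\bigl(t+1+h(s_2)\bigr)e^{-t}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{bound} with $N=0$, all zeros satisfy $|\kappa|\le t+1$.
Let $a:=t+2\pi is_1$, so that $|a|\le t+\sqrt t<2t-1$. By Lemma~\ref{tails},
$\Phi_t$ is defined on $\overline B_{2t}(0)$, and on the boundary circle
\[
|\Phi_t(\kappa)-(a-\kappa)|\le1<|a-\kappa|\;.
\]
By Rouch\'e's theorem there is exactly one zero in this disk, counting
multiplicity. The estimate follows from (\ref{tailest}).
\end{proof}

\subsection{All Potentials}

\begin{lemma}[Compactness and Finiteness]\label{compact}
Let $t>t_{\s}$. If $t_j\to t$ and $\kappa_j\in\G_{\s}(t_j)$, then a
subsequence of $(\kappa_j)$ converges to a point of $\G_{\s}(t)$. Moreover,
$\Phi_t$ has only finitely many zeros, each of finite multiplicity.
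\end{lemma}

\begin{proof}
By Proposition~\ref{bound} we may assume that $\kappa_j\to\kappa\in\C$. For
all $k$ beyond some index independent of $j$, the pair $(k,t_j)$ is controlled
for $\kappa_j$. Letting $j\to\infty$ in (\ref{control}), we see that the
singular orbit of $f_\kappa$ satisfies (\ref{orbit}).

Suppose that $\kappa\notin\D_{\s}(t)$. Then $\kappa=\gamma_{n+1}(u)$ for some
$n\ge1$ and $u\ge t$, and so $z_k=\gamma_{n+k}(u)$ for all $k$. For large $k$,
the number $\Re z_k$ is therefore within distance $1$ of both
$F^{\circ(k-1)}(t)$ and $F^{\circ(k-1)}(F^{\circ n}(u))$. As
$F^{\circ n}(u)>t$, this contradicts (\ref{growth}). So $\kappa\in\D_{\s}(t)$,
and $\Phi_t(\kappa)=0$ by Lemma~\ref{dep}.

In particular, $\G_{\s}(t)$ is a compact subset of the open set $\D_{\s}(t)$.
It cannot contain a component of $\D_{\s}(t)$, since that component would be
open, closed and bounded in $\C$. The identity theorem gives the last claim.
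\end{proof}

\begin{theorem}[Parameter Rays]\label{main}
For every $\s\in\Sz$ and every $t>t_{\s}$ there is exactly one parameter
$\kappa=G_{\s}(t)$ such that $g_{\s}^\kappa(t)$ is defined and equal to
$\kappa$. It is a simple root of $\kappa\mapsto g_{\s}^\kappa(t)-\kappa$. The
maps $G_{\s}:(t_{\s},\infty)\to I$ are continuous and injective, their images
are pairwise disjoint, and
\[
G_{\s}(t)=t+2\pi is_1+O(te^{-t})\qquad\text{as }t\to\infty\;.
\]
\end{theorem}

\begin{proof}
Let $n(t)$ be the number of zeros of $\Phi_t$, counted with multiplicity. Fix
$t$, and surround these zeros (if any) by small disjoint closed disks in
$\D_{\s}(t)$. For $t'$ near $t$, all zeros of $\Phi_{t'}$ lie in these disks,
by Lemma~\ref{compact}. By Lemma~\ref{dep}, $\Phi_{t'}$ is defined on the
disks and converges uniformly to $\Phi_t$ there as $t'\to t$. Rouch\'e's
theorem shows that $n(t')=n(t)$ for $t'$ near $t$. Thus $n$ is constant on
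$(t_{\s},\infty)$, and $n\equiv1$ by Corollary~\ref{partails}.

This proves that $G_{\s}(t)$ exists, is unique and is a simple root.
Continuity follows from Lemma~\ref{compact}, and the asymptotic formula from
Corollary~\ref{partails}.

Finally, suppose that $G_{\s}(t)=G_{\rr}(t')$, with legs $\gamma_k$ and
$\tilde\gamma_k$ respectively. Applying (\ref{orbit}) to both descriptions and
using (\ref{growth}), we get $t=t'$ and $s_k=r_k$ for all large $k$. So
$\gamma_k=\tilde\gamma_k$ for large $k$. Since
$\gamma_k(t)=z_k=\tilde\gamma_k(t)$ for every $k$, uniqueness of lifts gives
$\gamma_k=\tilde\gamma_k$ for every $k$. Now (\ref{control}) at large $u$
shows that $\s=\rr$.
\end{proof}

\remark In the coordinates of \cite{FS}, our $\Phi_t(\kappa)$ is the point of
potential $t$ on the dynamic ray at address $\s$, and the singular value is
$0$. So Theorem~\ref{main} is precisely \cite[Theorem 3.7]{FS}. Like that
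theorem, it says nothing about the limit $t\searrow t_{\s}$, for which see
\cite{FRS}.

\section{The Proof of the Bound}\label{sec:bound}

The idea is as follows. While the singular orbit stays in $P$, it grows like
the iterates of $F$ starting from about $|\kappa|$. If it stays there forever,
this bounds $|\kappa|$ by $t+1$. If it leaves, it does so far from the real
axis (Lemma~\ref{exit}). A vertical half-line $V$ starting at the exit point
then pulls back to curves that run along horizontal strips
(Lemma~\ref{barrier}). The last leg that meets $V$ cannot cross these curves,
so it can reach $V$ only if its entry $s_k$ is large compared to
$\sqrt{|\kappa|}$. For $k>N$, this would force the leg to lie in $P$, which
$V$ avoids.

In Sections~\ref{sec:exit} and~\ref{sec:barrier} there are no rays. We assume
only that \emph{$|\kappa|\ge100$ and the singular orbit is unbounded}. Write
$z_k=x_k+iy_k$, and let $m\ge1$ be the first index with $z_m\notin P$. If
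there is none, put $m=\infty$.

\subsection{Leaving the Parabola}\label{sec:exit}

\begin{lemma}[Growth and Exit of the Singular Orbit]\label{exit}
For all $k<m$ we have
\begin{equation}\label{fast}
|z_{k+1}|\ge e^{|z_k|-1}\ge100\,|z_k|\;.
\end{equation}
If $m=\infty$, then $x_k\ge F^{\circ(k-1)}(|\kappa|-1)$ for all $k$. If
$m<\infty$, then $y_m^2\ge|z_m|/2$.
\end{lemma}

\begin{proof}
Let $k<m$. By induction $|z_k|\ge|\kappa|\ge100$. Since $z_k\in P$,
\[
|z_{k+1}|\ge e^{x_k}-|\kappa|\ge e^{|z_k|-1/2}-|z_k|\ge e^{|z_k|-1}\;,
\]
which gives (\ref{fast}). In other words, $|z_{k+1}|-1\ge F(|z_k|-1)$. If
$m=\infty$, it follows that $x_k\ge|z_k|-1\ge F^{\circ(k-1)}(|\kappa|-1)$.

Now let $m<\infty$. For $1\le k\le m$ put
\[
\rho_k:=\exp\Bigl(-\sum_{j=k}^{m-1}(x_j+1)\Bigr)\le1\;.
\]
On $\overline B_1(z_k)$ we have $|f_\kappa'|\le e^{x_k+1}$. So $f_\kappa$ maps
$\overline B_{\rho_k}(z_k)$ into $\overline B_{\rho_{k+1}}(z_{k+1})$ for
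$k<m$. It maps the last disk $\overline B_1(z_m)$ into the disk of radius
$e^{x_m+1}$ about $\kappa=z_1$. If $e^{x_m+1}\le\rho_1$, then
$f_\kappa^{\circ m}$ would map $\overline B_{\rho_1}(\kappa)$ into itself, and
the singular orbit would be bounded. Hence, using (\ref{fast}),
\[
x_m>-1-\sum_{j<m}(x_j+1)\ge-1-2\sum_{j<m}|z_j|
\ge-1-\tfrac2{99}|z_m|\ge-\tfrac12|z_m|\;.
\]
If $x_m\le|z_m|/2$, we conclude that $y_m^2\ge\frac34|z_m|^2\ge|z_m|/2$.
Otherwise $y_m^2>x_m>|z_m|/2$, because $z_m\notin P$.
\end{proof}

\subsection{Pulling Back a Half-Line}\label{sec:barrier}

\begin{lemma}[The Logarithm Does Not Increase Angles]\label{angle}
If $w\in\C'$, then $\Log(1+w)\in\C'$ and $|\Arg\Log(1+w)|\le|\Arg w|$.
\end{lemma}

\begin{proof}
By symmetry, let $\vartheta:=\Arg w\in[0,\pi)$. We have
\[
\Log(1+w)=\int_0^1\frac{d\tau}{\tau+1/w}\;.
\]
The denominator has argument in $[-\vartheta,0]$. So the integrand lies in the
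convex cone $\{\zeta\ne0:0\le\Arg\zeta\le\vartheta\}$, and so does the
integral.
\end{proof}

Suppose that $m<\infty$. Let $\eta=\pm1$ be the sign of $y_m$, and let
\[
V:=\{z_m+i\eta v:\ v\ge0\}
\]
be the vertical half-line that leads from $z_m$ away from the real axis. It is
disjoint from $P$. By Lemma~\ref{exit},
\begin{equation}\label{high}
|\kappa|\le|z_m|\le2(\Im z)^2\qquad\text{for all }z\in V\;.
\end{equation}

\begin{lemma}[Horizontal Barriers]\label{barrier}
There is a curve $\beta:(0,\infty)\to\{z:|\Im z|<\pi\}$ along which the real
part runs from $-\infty$ to $+\infty$, such that
$f_\kappa^{\circ m}(\beta+2\pi ij)\subset V$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
Let $2\le k<m$. By (\ref{fast}) we have $\Re(z_k-\kappa)\ge|z_k|/2$ and
$|z_k|\ge100^k$. Since $z_k$ and $\kappa$ lie in $P$, we also have
$|\Im(z_k-\kappa)|\le2\sqrt{|z_k|}$. Therefore
\begin{equation}\label{sum}
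\sum_{k=2}^{m-1}|\Arg(z_k-\kappa)|\le\sum_{k\ge2}4\cdot10^{-k}<\frac\pi2\;.
\end{equation}
For $v>0$, define $w_m(v):=i\eta v$ and, for $k=m-1,\dots,1$,
\[
w_k(v):=\Log\Bigl(1+\frac{w_{k+1}(v)}{z_{k+1}-\kappa}\Bigr)\;.
\]
We claim that each $w_k$ is well defined, takes values in $\C'$, and satisfies
\[
|\Arg w_k|\le\frac\pi2+\sum_{j=k+1}^{m-1}|\Arg(z_j-\kappa)|<\pi\;.
\]
This is clear for $k=m$. If $m\ge2$, then
$y_m^2\ge|z_m|/2>|\kappa|\ge y_1^2$, so $\Im(z_m-\kappa)$ has sign $\eta$.
Thus $w_m/(z_m-\kappa)$ has positive real part, and Lemma~\ref{angle} gives
the claim for $k=m-1$. In each further step, the division changes the argument
by at most $|\Arg(z_{k+1}-\kappa)|$, the total stays below $\pi$ by
(\ref{sum}), and Lemma~\ref{angle} applies again.

By the same induction, $w_k(v)\to0$ as $v\to0$ and $|w_k(v)|\to\infty$ as
$v\to\infty$. Since $e^{z_k}=z_{k+1}-\kappa$, we have
$f_\kappa(z_k+w_k)=z_{k+1}+w_{k+1}$. Now put $\beta:=\Log w_1$. Then
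$f_\kappa(\beta+2\pi ij)=z_1+w_1$, which $f_\kappa^{\circ(m-1)}$ maps to
$z_m+w_m\in V$.
\end{proof}

\subsection{The Last Leg Meeting the Half-Line}\label{sec:last}

\begin{proof}[Proof of Proposition~\ref{bound}]
Let $\kappa\in\G_{\s}(t)$ with $|\kappa|>\max\{100,t+1\}$. The singular orbit
is unbounded by (\ref{orbit}). If $m=\infty$, then Lemma~\ref{exit} and
(\ref{orbit}) give
\[
F^{\circ(k-1)}(|\kappa|-1)\le x_k\le F^{\circ(k-1)}(t)+1
\]
for large $k$, contrary to (\ref{growth}). So $m<\infty$, and we have $V$ and
$\beta$ as above.

The leg $\gamma_m$ meets $V$ at $z_m$. All legs of large index lie in $P$ by
(\ref{control}), and so they miss $V$. Let $k$ be the \emph{largest} index for
which $\gamma_k$ meets $V$.

The leg $\gamma_k$ misses every curve $\beta+2\pi ij$, for otherwise
$\gamma_{k+m}=f_\kappa^{\circ m}\circ\gamma_k$ would meet $V$. The curve
$\beta+2\pi ij$ runs through the entire strip $|\Im z-2\pi j|<\pi$, so it
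meets every path that crosses this strip. For large $u$ we have
$|\Im\gamma_k(u)-2\pi s_k|\le1$. Since $\gamma_k$ can cross neither of the two
strips with $j=s_k\pm1$, we obtain
\[
|\Im\gamma_k(u)|<2\pi|s_k|+3\pi<h(s_k)\qquad\text{for all }u\ge t\;.
\]
At a point where $\gamma_k$ meets $V$, this and (\ref{high}) yield
\[
|\kappa|<2h(s_k)^2\;.
\]
If $k>N$, then by (\ref{N}) the number $F^{\circ(k-1)}(t)$ is a tail potential
for $\sigma^{k-1}\s$, and $|\kappa|<2h(s_k)^2\le2F^{\circ(k-1)}(t)$. All pairs
$(k,u)$ with $u\ge t$ are then controlled, so $\gamma_k$ lies in $P$ and
cannot meet $V$. Hence $k\le N$, and the bound follows.
\end{proof}

\end{document}
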